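\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ltensor}{\otimes^{\mathbf{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
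  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Auslander--Reiten conjecture and Golod algebras]{Auslander--Reiten conjecture and modules defined over Golod algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be any commutative Noetherian local ring. We prove the Auslander--Reiten conjecture, in its asymptotic form, for every $R$-module defined over a finite $R$-algebra that is Golod or a complete intersection. It follows that the conjecture holds for all modules when $R/\soc R$ is Golod. We also obtain characterizations of Gorenstein rings and of hypersurfaces.
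\end{abstract}
\maketitle

\section{Introduction}

\begin{setup}
Except where we say otherwise, $(R,\fm,k)$ denotes a commutative Noetherian local ring, and modules are finitely generated. An $R$-module is \emph{of Golod type} if it is obtained by restriction of scalars from a module over a module-finite local $R$-algebra which is a Golod ring. Modules \emph{of complete intersection type} are defined in the same way.
\end{setup}

The vanishing of self-extensions is well understood over two classical families of rings. If $R$ is a complete intersection \cite{AB00} or a Golod ring \cite{JS04}, then a module $M$ with $\Ext_R^{\gg0}(M,M)=0$ has finite projective or finite injective dimension. We show that the hypothesis can be moved from the ring to the module. It is enough that $M$ be defined over such a ring $S$, with no homological assumption on $R$ or on the map $R\to S$. It even suffices that $M$ build a nonzero module of this kind. Here are the main results, where $\thick(M)$ is the thick subcategory of the derived category generated by $M$.

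\begin{customtheorem}{\ref{thm:two-sided}}
Let $M$ be a nonzero $R$-module of Golod type. Let $L$ and $N$ be $R$-modules with $\projdim_R(L)=\infty$ and $\injdim_R(N)=\infty$. If $\Ext_R^{\gg0}(L,M)=0$ and $\Ext_R^{\gg0}(M,N)=0$, then the Betti numbers of $L$ and the Bass numbers of $N$ are bounded.
\end{customtheorem}

\begin{customtheorem}{\ref{thm:main}}
Let $M$ be an $R$-module such that $\thick(M)$ contains a nonzero module of Golod type or of complete intersection type. If $\Ext_R^{\gg0}(M,M)=0$, then $\projdim_R(M)<\infty$ or $\injdim_R(M)<\infty$.
\end{customtheorem}

Our motivation is the following conjecture of Auslander and Reiten.

\begin{conjecture}\cite{AR75}\label{conj}
An $R$-module $M$ with $\Ext_R^{>0}(M,M\oplus R)=0$ is free.
\end{conjecture}

We say that $M$ satisfies the \emph{asymptotic form} of the conjecture if the vanishing $\Ext_R^{\gg0}(M,M\oplus R)=0$ implies $\projdim_R(M)<\infty$. This is the stronger statement, since a nonzero module $M$ of finite projective dimension $p$ has $\Ext_R^p(M,R)\ne0$.

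A counterexample over a noncommutative Artin algebra was given recently in \cite{OAI26}. Among the known commutative cases of Conjecture~\ref{conj} are these. (1) $R$ is a complete intersection \cite{ADS93,AB00}. (2) $R$ is Golod \cite{JS04}. (3) $\fm^3=0$, or $R$ is Artinian and $\fm^2M=0$ \cite{HSV04}. (4) $R$ has small codepth \cite{AINS22}, or is Cohen--Macaulay of small multiplicity \cite{LM20}. (5) $R$ is dominant \cite{Ta23}. (6) $R$ is Cohen--Macaulay and normal \cite{KOT21}. (7) $R$ is positively graded, reduced and Gorenstein, and $M$ is graded \cite{Ly26}. (8) $\Hom_R(M,R)$ or $\Hom_R(M,M)$ has finite injective dimension, by Ghosh and Takahashi \cite{GT21}; see \cite{DG23,GS24} for other homological dimensions. Like (8), the first two parts of the next result put no restriction on the ring. Its third part contains (1), (2) and the case $\fm^3=0$.

\begin{corollary}[=\ref{cor:ARC}, \ref{cor:ideals} and \ref{cor:rings}]\label{cor:intro}
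The asymptotic form of Conjecture~\ref{conj} holds for:
\begin{enumerate}[\rm (1)]
\item every module of Golod type or of complete intersection type;
\item every ideal $I$ such that $R/I$ is Golod or a complete intersection;
\item every module, if $R$ has an ideal $J$ such that $\fm J=0$ and $R/J$ is Golod or a complete intersection.
\end{enumerate}
\end{corollary}

For example, part (3) applies to $R=Q/I$ whenever $(Q,\fq)$ is regular and $\fq^{2s-1}\subseteq I\subseteq\fq^s$ for some $s\ge2$. The case $s=2$ is the case $\fm^3=0$ of Huneke, \c{S}ega and Vraciu. These results do not decide Conjecture~\ref{conj} for arbitrary Gorenstein rings.

Theorem~\ref{thm:two-sided} also leads to a counterpart, for hypersurfaces, of the characterizations of Gorenstein rings in \cite{GT21}.

\begin{customtheorem}{\ref{thm:hypersurface}}
Each of the conditions below is equivalent to the others.
\begin{enumerate}[\rm (1)]
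\item $R$ is a hypersurface.
\item Some nonzero module $M$ of Golod type satisfies $\injdim_R(M)<\infty$ and $\Ext_R^{\gg0}(M,R)=0$.
\item $R$ is Gorenstein, and some nonzero module $M$ of Golod type satisfies $\Ext_R^{\gg0}(M,M)=0$.
\item Some nonzero module $M$ of Golod type satisfies $\Ext_R^{>0}(M,M)=0$ and $\injdim_R(\Hom_R(M,M))<\infty$.
\end{enumerate}
\end{customtheorem}

The closest earlier work is \cite{HSV04}, where a module killed by $\fm^2$ is studied as an extension of two vector spaces. We replace such an extension by the cone of a matrix with entries, of arbitrary degrees, in the Yoneda algebra $\Ext_R^*(k,k)$. The passage from Golod rings to trivial extensions of DG algebras, which produces this cone, is used in \cite{AINS22}. Testing on the objects of a thick subcategory follows \cite{DGI06,Ta23}. The new step is an application of Hall's marriage theorem. Vanishing of Ext on both sides forces the matrix to be square, with a nonzero entry in each diagonal position after reordering, and this bounds the Betti numbers.

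We rely on the following four results.

\begin{theorem}[Gulliksen]\cite{Gu80}\label{Gulliksen}
The Betti numbers of $k$ are bounded by a polynomial if and only if $R$ is a complete intersection. In that case the same is true of the Betti numbers of every $R$-module.
\end{theorem}

\begin{theorem}[Avramov--Buchweitz]\cite[Thm.~4.2]{AB00}\label{AB}
If $R$ is a complete intersection and $\Ext_R^{\gg0}(M,M)=0$, then $\projdim_R(M)<\infty$.
\end{theorem}

\begin{theorem}[Avramov]\cite[Thm.~2.3]{Av86}\label{Avramov}
Let $(S,\fn,l)$ be a Golod local ring, and let $K$ be the Koszul complex on a minimal generating set of $\fn$. Then a chain of quasi-isomorphisms of DG algebras links $K$ to a trivial extension $l\ltimes W$ with zero differential, where $W$ is a finite dimensional, positively graded $l$-vector space.
\end{theorem}

\begin{theorem}[Dwyer--Greenlees--Iyengar]\cite[Thm.~9.4]{DGI06}\label{DGI}
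Let $S$ be a quotient of a regular local ring by a regular sequence. The thick subcategory of $\D(S)$ generated by any nonzero $S$-module contains a nonzero perfect complex.
\end{theorem}

\section{Criteria for finite projective or injective dimension}

\begin{para}
We write $\D(R)$ for the derived category and $\Sigma$ for its shift, and we set $\Ext_R^n(X,Y)=\Hom_{\D(R)}(X,\Sigma^nY)$. The Betti and Bass numbers of $X$ are
\[
\beta_n(X)=\dim_k\Ext_R^n(X,k)\quad\text{and}\quad\mu^n(X)=\dim_k\Ext_R^n(k,X).
\]
A module has infinite projective (respectively, injective) dimension exactly when infinitely many of its Betti (respectively, Bass) numbers are nonzero. Length is denoted by $\ell$.

We call $X$ a \emph{two-step complex} if there is an exact triangle
\begin{equation}\label{triangle}
B\xrightarrow{\ \varphi\ }A\longrightarrow X\longrightarrow\Sigma B,
\qquad A=\bigoplus_{i=1}^r\Sigma^{a_i}k,\quad B=\bigoplus_{j=1}^s\Sigma^{b_j}k,
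\end{equation}
in $\D(R)$. Such a complex has level at most two with respect to $k$, in the sense of \cite{ABIM10}.
\end{para}

\begin{remark}\label{rmk:thick}
For a fixed $Y$, the complexes $X$ with $\Ext_R^{\gg0}(X,Y)=0$ form a thick subcategory, and so do those with $\Ext_R^{\gg0}(Y,X)=0$. Likewise, if a module $M$ has bounded Betti numbers, then so does each object of $\thick(M)$.
\end{remark}

Two-step complexes are relevant for the following reason.

\begin{lemma}\label{lem:Golod}
If $M$ is a nonzero $R$-module of Golod type, then $\thick(M)$ contains a nonzero two-step complex.
\end{lemma}

\begin{proof}
Let $M$ be a module over the module-finite Golod $R$-algebra $(S,\fn,l)$. Let $K$ and $\Lambda=l\ltimes W$ be as in Theorem~\ref{Avramov}, and put $X=K\otimes_SM$. This complex is obtained from $M$ by taking successive cones of multiplications by elements of $S$. These maps are $R$-linear, so $X\in\thick(M)$. The homology of $X$ has finite length, and $H_0(X)=M/\fn M\ne0$.

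The chain of quasi-isomorphisms induces an exact equivalence $\D(K)\simeq\D(\Lambda)$ that preserves homology. It sends $l$ to $l$, because on either side $l$ is, up to isomorphism, the only DG module whose homology is simple and lies in degree zero. The image of $X$ in $\D(\Lambda)$ has finite dimensional homology. It therefore has a semifree resolution that is bounded below and finite dimensional in each degree. A soft truncation of this resolution in a sufficiently high degree is a finite dimensional DG $\Lambda$-module $Y$ representing the same object.

Consider the exact sequence of DG $\Lambda$-modules
\[
0\longrightarrow WY\longrightarrow Y\longrightarrow Y/WY\longrightarrow0.
\]
As $W^2=0$, the outer terms are complexes of $l$-vector spaces on which $W$ acts as zero. Each is thus isomorphic in $\D(\Lambda)$ to a finite direct sum of shifts of $l$. Transport the resulting triangle to $\D(K)$, and restrict scalars along $R\to S\to K$. Since $l$ is a finite direct sum of copies of $k$ as an $R$-module, a rotation of this triangle has the form \eqref{triangle}.
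\end{proof}

The next lemma is purely combinatorial.

\begin{lemma}\label{lem:Hall}
Let $U=\bigoplus_{n\ge0}U^n$ be a graded $k$-algebra, and let $\Phi=(\varphi_{ij})$ be an $r\times s$ matrix over $U$. Let $V$ be a graded right $U$-module which is bounded below, finite dimensional in each degree, and of infinite total dimension. Suppose that the map
\[
V^{\oplus r}\longrightarrow V^{\oplus s},\qquad (v_i)_i\longmapsto\Big(\sum_iv_i\varphi_{ij}\Big)_j,
\]
has a finite dimensional cokernel. Then there is an injection $\sigma\colon\{1,\dots,s\}\to\{1,\dots,r\}$ with $\varphi_{\sigma(j)j}\ne0$ for all $j$. In particular, $s\le r$.
\end{lemma}

\begin{proof}
Let $c$ be the dimension of the cokernel. Fix $J\subseteq\{1,\dots,s\}$, and let $I$ be the set of indices $i$ such that $\varphi_{ij}\ne0$ for some $j\in J$. The composite of the given map with the projection onto $V^{\oplus J}$ factors through $V^{\oplus I}$. Hence the map $V^{\oplus I}\to V^{\oplus J}$ defined by the corresponding submatrix has a cokernel of dimension at most $c$. The same bound holds when $V$ is replaced by its quotient $U$-module $V/V^{>n}$. This quotient is finite dimensional, so
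\[
(|J|-|I|)\cdot\dim_k(V/V^{>n})\le c\qquad\text{for all }n.
\]
Since $\dim_k(V/V^{>n})$ tends to infinity, we get $|J|\le|I|$. Hall's marriage theorem now provides $\sigma$.
\end{proof}

Both main theorems rest on the following statement.

\begin{theorem}\label{thm:key}
Let $X$ be a nonzero two-step complex. Let $L$ and $N$ be $R$-modules such that
\[
\projdim_R(L)=\infty=\injdim_R(N)\quad\text{and}\quad\Ext_R^{\gg0}(L,X)=0=\Ext_R^{\gg0}(X,N).
\]
Then the following hold.
\begin{enumerate}[\rm (1)]
\item The sequences $\beta_n(L)$ and $\mu^n(N)$ are bounded.
\item There is an integer $c$ such that $\beta_n(k)\le\sum_{j\le n+c}\beta_j(X)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a triangle \eqref{triangle} with $r+s$ as small as possible. Set $U=\Ext_R^*(k,k)$. The morphism $\varphi$ is an $r\times s$ matrix with entries $\varphi_{ij}\in U^{a_i-b_j}$. A nonzero entry of degree zero would be an isomorphism. Row and column operations would then split it off as a direct summand of $\varphi$, and deleting that summand would lower $r+s$ without changing the cone. Thus
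\begin{equation}\label{positive}
\varphi_{ij}\ne0\ \Longrightarrow\ a_i>b_j.
\end{equation}

For every $R$-module $Y$ and every integer $n$, the triangle gives exact sequences
\begin{align}
&\bigoplus_{i=1}^r\Ext_R^{n-a_i}(k,Y)\longrightarrow\bigoplus_{j=1}^s\Ext_R^{n-b_j}(k,Y)\longrightarrow\Ext_R^{n+1}(X,Y),\label{right}\\
&\bigoplus_{j=1}^s\Ext_R^{n+b_j}(Y,k)\longrightarrow\bigoplus_{i=1}^r\Ext_R^{n+a_i}(Y,k)\longrightarrow\Ext_R^{n}(Y,X).\label{left}
\end{align}
The first map in \eqref{right} is multiplication by $(\varphi_{ij})$ on the right $U$-module $\Ext_R^*(k,Y)$. The first map in \eqref{left} is multiplication by the same matrix on the left $U$-module $\Ext_R^*(Y,k)$.

Take $Y=N$ in \eqref{right} and sum over $n$. The cokernel of the first map is finite dimensional in each degree and vanishes for $|n|\gg0$. The module $\Ext_R^*(k,N)$ is infinite dimensional, because $\injdim_R(N)=\infty$. Lemma~\ref{lem:Hall} and \eqref{positive} therefore give an injection $\sigma\colon\{1,\dots,s\}\to\{1,\dots,r\}$ with $a_{\sigma(j)}>b_j$ for all $j$.

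Next take $Y=L$ in \eqref{left}. The module $\Ext_R^*(L,k)$ is infinite dimensional, and again the total cokernel is finite dimensional. Lemma~\ref{lem:Hall}, applied to the opposite algebra of $U$ and the transposed matrix, gives $r\le s$. So $\sigma$ is a bijection. As $X\ne0$, after renumbering we have
\begin{equation}\label{square}
r=s\ge1\qquad\text{and}\qquad a_i>b_i\quad\text{for all }1\le i\le r.
\end{equation}

For an $R$-module $Y$, define
\[
f_n(Y)=\sum_{i=1}^r\ \sum_{b_i\le e<a_i}\mu^{n-e}(Y)\qquad\text{and}\qquad
g_n(Y)=\sum_{i=1}^r\ \sum_{b_i\le e<a_i}\beta_{n+e}(Y).
\]
By \eqref{square}, we have $\mu^{n-b_1}(Y)\le f_n(Y)$ and $\beta_{n+b_1}(Y)\le g_n(Y)$. Consecutive differences telescope, and \eqref{right} and \eqref{left} yield
\begin{align}
f_n(Y)-f_{n-1}(Y)&=\sum_{i=1}^r\big(\mu^{n-b_i}(Y)-\mu^{n-a_i}(Y)\big)\le\ell\big(\Ext_R^{n+1}(X,Y)\big),\label{f}\\
g_{n+1}(Y)-g_n(Y)&=\sum_{i=1}^r\big(\beta_{n+a_i}(Y)-\beta_{n+b_i}(Y)\big)\le\ell\big(\Ext_R^{n}(Y,X)\big).\label{g}
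\end{align}

(1) By \eqref{f} and \eqref{g}, the sequences $f_n(N)$ and $g_n(L)$ are eventually nonincreasing. Hence $\mu^n(N)$ and $\beta_n(L)$ are bounded.

(2) Take $Y=k$ in \eqref{f}. Since $f_n(k)=0$ for $n\ll0$, summation gives
\[
\beta_{n-b_1}(k)=\mu^{n-b_1}(k)\le f_n(k)\le\sum_{j\le n+1}\beta_j(X).
\]
So we may take $c=b_1+1$.
\end{proof}

\begin{theorem}\label{thm:two-sided}
Let $M$ be a nonzero $R$-module of Golod type. Let $L$ and $N$ be $R$-modules with $\projdim_R(L)=\infty$ and $\injdim_R(N)=\infty$. If $\Ext_R^{\gg0}(L,M)=0$ and $\Ext_R^{\gg0}(M,N)=0$, then the Betti numbers of $L$ and the Bass numbers of $N$ are bounded.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Golod}, there is a nonzero two-step complex $X$ in $\thick(M)$. By Remark~\ref{rmk:thick}, Theorem~\ref{thm:key} applies to $X$, $L$ and $N$.
\end{proof}

The situation of Theorem~\ref{thm:two-sided} does occur, and vanishing on one side alone is not enough.

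\begin{example}
(1) Let $R=k[x,y]/(x^2,y^2)$, $M=R/(x)$ and $L=N=R/(y)$. Then $M$ is of Golod type, and $\Ext_R^{>0}(L,M)=0=\Ext_R^{>0}(M,N)$. All the Betti numbers of $L$ and Bass numbers of $N$ are equal to $1$.

(2) Let $F=k[x,y]/(x,y)^2$, $G=k[z]/(z^2)$ and $R=F\otimes_kG$. The module $M=F\otimes_kk$ is of Golod type. For $N=k\otimes_kG$, the K\"unneth formula gives $\Ext_R^{>0}(M,N)=0$, while $\mu^n(N)=2^n$.
\end{example}

Modules of complete intersection type are handled by a different argument, which identifies the ring directly.

\begin{proposition}\label{prop:ci}
If a nonzero $R$-module $M$ of complete intersection type satisfies $\Ext_R^{\gg0}(M,M)=0$, then $R$ is a complete intersection.
\end{proposition}

\begin{proof}
Let $M$ be a module over the module-finite complete intersection $R$-algebra $(S,\fn,l)$. We may complete, and so assume that $R$ and $S$ are complete. Let $K$ be the Koszul complex on a generating set of $\fn$. By Theorem~\ref{DGI}, the thick subcategory of $\D(S)$ generated by $M$ contains a nonzero perfect complex. The support of that complex contains $\fn$, so the subcategory contains $K$ by the Hopkins--Neeman theorem \cite{Ne92}. Restricting scalars gives $K\in\thick(M)$, and hence $\Ext_R^{\gg0}(K,K)=0$.

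The Matlis dual of $K$ over $R$ is its Matlis dual over $S$. It is isomorphic in $\D(S)$ to a shift of $K$, because $S$ is Gorenstein. Consequently, $\RHom_R(K,K)$ is a shift of the Matlis dual of $K\ltensor_RK$, and the latter complex has bounded homology. If $x\in\fn$ and $Y$ is an $S$-complex with finitely generated homology modules, then $H_i(Y)/xH_i(Y)$ embeds in the $i$th homology of the cone of $x\colon Y\to Y$. By Nakayama's lemma we can therefore remove the Koszul variables one at a time, first on the left and then on the right. Thus $S\ltensor_RS$ has bounded homology.

Since $S$ is a complete intersection, Theorem~\ref{Gulliksen} shows that the homology of
\[
l\ltensor_S(S\ltensor_RS)\simeq l\ltensor_RS
\]
has polynomial growth. In other words, the lengths of $\Tor_q^R(S,k)$ are bounded by a polynomial in $q$. Consider the change of rings spectral sequence
\[
E^2_{p,q}=\Tor_p^S\big(l,\Tor_q^R(S,k)\big)\ \Longrightarrow\ \Tor_{p+q}^R(l,k).
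\]
We have $\ell_S(E^2_{p,q})\le\ell_S(\Tor_p^S(l,l))\cdot\ell_S(\Tor_q^R(S,k))$, and both factors grow polynomially. As $l$ is a nonzero finite dimensional $k$-vector space, the Betti numbers of $k$ over $R$ are bounded by a polynomial. Now apply Theorem~\ref{Gulliksen}.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $M$ be an $R$-module such that $\thick(M)$ contains a nonzero module of Golod type or of complete intersection type. If $\Ext_R^{\gg0}(M,M)=0$, then $\projdim_R(M)<\infty$ or $\injdim_R(M)<\infty$.
\end{theorem}

\begin{proof}
Suppose that both dimensions are infinite. We show that $R$ is a complete intersection, which contradicts Theorem~\ref{AB}. Let $T\in\thick(M)$ be a nonzero module as in the statement.

(1) Let $T$ be of complete intersection type. Then $\Ext_R^{\gg0}(T,T)=0$ by Remark~\ref{rmk:thick}, and Proposition~\ref{prop:ci} applies.

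(2) Let $T$ be of Golod type. By Lemma~\ref{lem:Golod}, there is a nonzero two-step complex $X$ in $\thick(T)\subseteq\thick(M)$. Remark~\ref{rmk:thick} gives $\Ext_R^{\gg0}(M,X)=0=\Ext_R^{\gg0}(X,M)$, so Theorem~\ref{thm:key} applies with $L=N=M$. By its first part, the Betti numbers of $M$ are bounded, and hence so are those of $X$. By its second part, the Betti numbers of $k$ grow at most linearly. Theorem~\ref{Gulliksen} shows that $R$ is a complete intersection.
\end{proof}

The next examples mark the limits of Theorem~\ref{thm:main}.

\begin{example}\label{exam:sharp}
Let $F=k[x,y]/(x,y)^2$, and let $\omega$ be its canonical module.

(1) The ring $F$ is Golod, $\Ext_F^{>0}(\omega,\omega)=0$ and $\projdim_F(\omega)=\infty$. So the second alternative in the conclusion is needed.

(2) Let $R=F\otimes_kF$ and $M=\omega\otimes_kF$. Then $\Ext_R^{>0}(M,M)=0$, while $\projdim_R(M)=\injdim_R(M)=\infty$. Here $\fm^3=0$, so $M$ is built from vector spaces in three steps. Thus the conclusion, which holds when $\fm^2M=0$, fails when $\fm^3M=0$.
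\end{example}

\begin{remark}
The last step of the proof depends on commutativity. Over the algebra $k\langle x,y\rangle/(x^2,y^2,xy+qyx)$, where $q\ne0$ is not a root of unity, there is a nonprojective module of length two whose self-extensions vanish in degrees at least two \cite{Sc86}. The Betti numbers of $k$ grow linearly there too, but the analogue of Theorem~\ref{AB} is false.
\end{remark}

We turn to the Auslander--Reiten conjecture.

\begin{corollary}\label{cor:ARC}
Let $M$ be an $R$-module such that $\thick(M\oplus R)$ contains a nonzero module of Golod type or of complete intersection type. If $\Ext_R^{\gg0}(M,M\oplus R)=0$, then $\projdim_R(M)<\infty$. In particular, the asymptotic form of Conjecture~\ref{conj} holds for all modules of either type.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $M\oplus R$. If this module has finite projective dimension, we are done. If it has finite injective dimension, then $R$ is Gorenstein and $\injdim_R(M)<\infty$, so again $\projdim_R(M)<\infty$.
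\end{proof}

\begin{corollary}\label{cor:ideals}
Let $I$ be a proper ideal such that $R/I$ is Golod or a complete intersection. If $\Ext_R^{\gg0}(I,I\oplus R)=0$, then $\projdim_R(I)<\infty$.
\end{corollary}

\begin{proof}
The module $R/I$ lies in $\thick(I\oplus R)$.
\end{proof}

\begin{corollary}\label{cor:global}
Let $R$ be any commutative Noetherian ring. Let $S$ be a commutative module-finite $R$-algebra whose localization at each maximal ideal is Golod or a complete intersection, and let $M$ be an $S$-module.
\begin{enumerate}[\rm (1)]
\item If $\Ext_R^{\gg0}(M,M\oplus R)=0$, then $M$ is locally of finite projective dimension over $R$.
\item If $\Ext_R^{>0}(M,M\oplus R)=0$, then $M$ is projective over $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both claims can be checked after localizing and completing at a maximal ideal of $R$ in the support of $M$. Then $S$ becomes a finite product of local rings, each Golod or a complete intersection, and $M$ decomposes accordingly. A nonzero component of $M$ lies in $\thick(M)$, so Corollary~\ref{cor:ARC} applies.
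\end{proof}

\begin{para}\label{para:examples}
The following local rings $S$ are Golod or complete intersections.
\begin{enumerate}[\rm (a)]
\item Those with $\edim(S)-\depth(S)\le2$; see \cite[5.3.4]{Av98}.
\item Cohen--Macaulay rings of minimal multiplicity; see \cite[5.2.8]{Av98}.
\item The rings $Q/I$, where $(Q,\fq)$ is regular and $\fq^{2s-2}\subseteq I\subseteq\fq^s$ for some $s\ge2$. These are Golod by a theorem of L\"ofwall \cite[Thm.~2.4]{Lo86}.
\end{enumerate}
For instance, suppose that $\widehat R=Q/I$ with $I\subseteq\fq^s$ and $s\ge2$. By (c), Theorem~\ref{thm:main} and Corollary~\ref{cor:ARC} apply to every nonzero $R$-module killed by $\fm^{2s-2}$. One can always take $s=2$.
\end{para}

Passing to syzygies, we obtain classes of rings over which every module is covered.

\begin{corollary}\label{cor:rings}
Every $R$-module satisfies the asymptotic form of Conjecture~\ref{conj} in each of the following cases. In the first two, $\overline R$ is the quotient of $R$ by some regular sequence, possibly empty.
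\begin{enumerate}[\rm (1)]
\item $\overline R$ has an ideal $J$ such that $\fm J=0$ and $\overline R/J$ is Golod or a complete intersection.
\item $\overline R\cong Q/I$, where $(Q,\fq)$ is regular and $\fq^{2s-1}\subseteq I\subseteq\fq^s$ for some $s\ge2$.
\item $R$ is Cohen--Macaulay of dimension one, and each localization of $\Hom_R(\fm,\fm)$ at a maximal ideal is Golod or a complete intersection.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\Ext_R^{\gg0}(M,M\oplus R)=0$ and $\projdim_R(M)=\infty$.

(1) Let $\mathbf{x}=x_1,\dots,x_t$ be the regular sequence, and let $Y$ be the $t$th syzygy of $M$. Since $\Tor^R_{>0}(Y,\overline R)=0$, the module $Y/\mathbf{x}Y$ is isomorphic in $\D(R)$ to the Koszul complex of $\mathbf{x}$ on $Y$. So it lies in $\thick(M\oplus R)$ and has infinite projective dimension over $R$. Take a minimal free cover over $\overline R$:
\[
0\longrightarrow T\longrightarrow\overline R^{\,n}\longrightarrow Y/\mathbf{x}Y\longrightarrow0.
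\]
As $\projdim_R(\overline R)<\infty$, the module $T$ is nonzero and lies in $\thick(M\oplus R)$. It is contained in $\fm\overline R^{\,n}$, so it is a module over $\overline R/J$. This contradicts Corollary~\ref{cor:ARC}.

(2) Apply (1) with $J=\fm^{2s-2}\overline R$, using \ref{para:examples}(c).

(3) Identify $S=\Hom_R(\fm,\fm)$ with the subring $\fm:\fm$ of the total ring of fractions. The second syzygy $T$ of $M$ is the kernel of a map from $\fm R^n$ to the torsion-free first syzygy of $M$. Thus $\fm R^n/T$ is torsion-free, and so $T$ is an $S$-submodule of $\fm R^n$. Since $\Ext_R^{\gg0}(T,T\oplus R)=0$, Corollary~\ref{cor:global} gives $\projdim_R(T)<\infty$, a contradiction.
\end{proof}

The module in Example~\ref{exam:sharp}(2) has $\Ext_R^i(M,R)\ne0$ for infinitely many $i$. It therefore leaves room for the following.

\begin{question}
Does the asymptotic form of Conjecture~\ref{conj} hold, over an arbitrary local ring, for every module $M$ with $\fm^3M=0$?
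\end{question}

\section{Characterizations of Gorenstein rings and hypersurfaces}

We now use the results of Section~2 to recognize properties of $R$. The first application concerns the commutative Tachikawa conjecture of \cite{ABS05}. It predicts that a Cohen--Macaulay ring with a canonical module $\omega$ is Gorenstein if $\Ext_R^{>0}(\omega,R)=0$. For our rings, vanishing in large degrees is enough.

\begin{proposition}
Let $R$ be Cohen--Macaulay with a canonical module $\omega$, and suppose that $R$ satisfies one of the conditions of Corollary~\ref{cor:rings}. If $\Ext_R^{\gg0}(\omega,R)=0$, then $R$ is Gorenstein.
\end{proposition}

\begin{proof}
We always have $\Ext_R^{>0}(\omega,\omega)=0$, so Corollary~\ref{cor:rings} gives $\projdim_R(\omega)<\infty$. Being maximal Cohen--Macaulay, $\omega$ is free.
\end{proof}

\begin{para}\label{para:hypersurface}
We call $R$ a \emph{hypersurface} if $\edim(R)-\depth(R)\le1$; regular rings are included. Hypersurfaces are Golod and Gorenstein. They are exactly the local rings whose residue field has bounded Betti numbers; see \cite[\S\S5.1, 5.2 and 8.1]{Av98}.
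\end{para}

Outside this class, a module of Golod type and of finite homological dimension is a test module.

\begin{proposition}\label{prop:test}
Suppose that $R$ is not a hypersurface. Let $M$ be a nonzero $R$-module of Golod type, and let $Y$ be any $R$-module.
\begin{enumerate}[\rm (1)]
\item If $\injdim_R(M)<\infty$ and $\Ext_R^{\gg0}(M,Y)=0$, then $\injdim_R(Y)<\infty$.
\item If $\projdim_R(M)<\infty$ and $\Ext_R^{\gg0}(Y,M)=0$, then $\projdim_R(Y)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{para:hypersurface}, the sequence $\beta_n(k)=\mu^n(k)$ is unbounded. If (1) failed, Theorem~\ref{thm:two-sided} with $L=k$ and $N=Y$ would show that it is bounded. For (2), take $L=Y$ and $N=k$.
\end{proof}

A Golod ring that is Gorenstein is a hypersurface. The implication (3) $\Rightarrow$ (1) below extends this classical fact, which is the case $M=R$.

\begin{theorem}\label{thm:hypersurface}
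Each of the conditions below is equivalent to the others.
\begin{enumerate}[\rm (1)]
\item $R$ is a hypersurface.
\item Some nonzero module $M$ of Golod type satisfies $\injdim_R(M)<\infty$ and $\Ext_R^{\gg0}(M,R)=0$.
\item $R$ is Gorenstein, and some nonzero module $M$ of Golod type satisfies $\Ext_R^{\gg0}(M,M)=0$.
\item Some nonzero module $M$ of Golod type satisfies $\Ext_R^{>0}(M,M)=0$ and $\injdim_R(\Hom_R(M,M))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $M=R$ fulfils (2), (3) and (4), by \ref{para:hypersurface}.

(2) $\Rightarrow$ (1): Suppose that $R$ is not a hypersurface. Proposition~\ref{prop:test}(1) with $Y=R$ shows that $R$ is Gorenstein. Then $\projdim_R(M)<\infty$, so $\Ext_R^{\gg0}(M,k)=0$. The same proposition with $Y=k$ shows that $R$ is regular, a contradiction.

(3) $\Rightarrow$ (2): By Theorem~\ref{thm:main}, one of $\projdim_R(M)$ and $\injdim_R(M)$ is finite. Since $R$ is Gorenstein, both are.

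(4) $\Rightarrow$ (2): We have $\RHom_R(k,\Hom_R(M,M))\simeq\RHom_R(k\ltensor_RM,M)$, and therefore
\[
\mu^n(\Hom_R(M,M))=\sum_{i+j=n}\beta_i(M)\,\mu^j(M).
\]
The left side vanishes for $n\gg0$. As $M\ne0$, both $\projdim_R(M)$ and $\injdim_R(M)$ are finite.
\end{proof}

\end{document}
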